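\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\numberwithin{equation}{section}

\title{Modular curves $X_0(N)$ with infinitely many quintic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the classification of the modular curves $X_0(N)$ with infinitely many points of degree $5$ over $\Q$. Derickx, Hwang, Jeon and Orli\'c settled the case of minimum density degree $5$ and reduced the general problem to $30$ levels. We prove that each of these $30$ curves has only finitely many quintic points. It follows that $X_0(N)$ has infinitely many quintic points if and only if it has a function of degree $5$ over $\Q$.
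\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a curve over a number field $K$, and call $[K(P):K]$ the degree of a closed point $P$ of $C$. Given $d$, one would like to decide whether $C$ has infinitely many points of degree $d$. Suppose that $C$ has genus at least $2$. Then the answer is negative for $d=1$ by Faltings' theorem. For $d=2$ it is negative unless $C$ is hyperelliptic or bielliptic, by a theorem of Harris and Silverman \cite{HS}.

\begin{definition}[\cite{KV}]
The \emph{density degree set} $\delta(C/K)$ consists of those $d$ for which $C$ has infinitely many points of degree $d$. Its least element is the \emph{minimum density degree}.
\end{definition}

Building on work of Abramovich and Harris \cite{AH} and of Debarre and Fahlaoui \cite{DF}, Kadets and Vogt \cite{KV} described the curves of small minimum density degree. Much less is known about the other elements of $\delta(C/K)$.

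For the curves $X_1(M,N)$ the question is answered for all $d\leq 6$; see \cite{DS} and the references there. We consider $C=X_0(N)$ and $K=\Q$. The levels with $d\in\delta(X_0(N)/\Q)$ were found by Mazur and Kenku for $d=1$ (see \cite{Mazur78,Kenku}), by Bars \cite{Bars} for $d=2$, by Jeon \cite{Jeon} for $d=3$, and by Hwang and Jeon \cite{HJ} and Derickx and Orli\'c \cite{DO} for $d=4$. For $d=5$, Derickx, Hwang, Jeon and Orli\'c proved the following two theorems.

\begin{thm}[{\cite[Theorem 1.9]{DHJO}}]\label{thm:min}
We have $\min\delta(X_0(N)/\Q)=5$ exactly when $N=109$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.10 and 6.1]{DHJO}}]\label{thm:known}
Put
\begin{align*}
\mathcal S=\{&1\text{--}45,\ 47\text{--}58,\ 61,63,64,65,67,68,72,73,75,80,81,91,109,121,125\},\\
\mathcal U=\{&74,77,79,82,83,85,86,88,89,92,96,98,99,100,101,103,107,\\
&111,118,123,128,131,141,142,143,145,155,159,167,191\}.
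\end{align*}
If $N\in\mathcal S$, then $X_0(N)$ has a function of degree $5$ over $\Q$. If $N\notin\mathcal S\cup\mathcal U$, then $X_0(N)$ has only finitely many quintic points.
\end{thm}

The $30$ levels in $\mathcal U$ were left open. We settle all of them, which removes the minimality condition from Theorem \ref{thm:min}.

\begin{thm}\label{thm:main}
For a positive integer $N$, the following are equivalent.
\begin{enumerate}[(1)]
\item The curve $X_0(N)$ has infinitely many points of degree $5$ over $\Q$.
\item The curve $X_0(N)$ has a function of degree $5$ over $\Q$.
\item $N\in\{1\text{--}45,\ 47\text{--}58,\ 61,63,64,65,67,68,72,73,75,80,81,91,109,121,125\}$.
\end{enumerate}
\end{thm}

Two obstacles are identified in \cite[Section 7]{DHJO}. The first is that the curves with $N\in\mathcal U$ have infinitely many quartic points. The results of \cite{KV} therefore say nothing about their quintic points, and for most of them $W_5^0$ does contain translates of positive rank abelian varieties. We separate these translates from those that could carry quintic points in two ways. One is a tangent space computation on a double cover. The other is a form of the dimension count of \cite{AH,KV} in which minimality of the degree is replaced by irreducibility of the family of divisors. Related results on points of non-minimal degree are due to Khawaja and Siksek \cite{KS}, Derickx \cite{Derickx} and Galarraga \cite{Galarraga}. The closest is \cite[Section 3]{Galarraga}, which treats double covers of elliptic curves by a different argument.

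The second obstacle is that for nine levels of gonality $4$ it was not known whether there is a function of degree $5$. We show that there is none. Generators of $J_0(N)(\Q)$ are not needed for this.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and collects the known results that we use.
\item Section \ref{sec:translates} contains the results on translates of abelian varieties in $W_d^0$. They hold for arbitrary curves.
\item Section \ref{sec:posrank} applies them to the levels in $\mathcal U$.
\item Section \ref{sec:functions} rules out functions of degree $5$ for the nine levels.
\item Section \ref{sec:proof} deduces Theorem \ref{thm:main}.
\end{itemize}

\section*{Data availability}
Beyond the cited results, we use only standard tabulated data: Fourier coefficients, Atkin--Lehner signs and modular degrees of newforms of small level, and genera of Atkin--Lehner quotients. These can be found in, or read off from, the LMFDB \cite{LMFDB}. All new calculations are short enough to be checked by hand.

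\section{Preliminaries}\label{sec:prelim}

Curves are smooth, projective and geometrically integral over a subfield of $\C$. We work over $\C$ unless a field is mentioned, and ``rational'' means defined over $\Q$. We identify line bundles with divisor classes. For a curve $X$ we write $g(X)$ for the genus, $K_X$ for the canonical class, $J(X)=\Pic^0(X)$, $\ell(D)=\dim H^0(D)$ and
\[W_d^r(X)=\{D\in\Pic^d(X):\ell(D)>r\}.\]
An element of $W_d^r(X)$ is called a $g_d^r$. The push-forward of divisors under a finite map is denoted by $\Nm$. If $T$ carries a base point free pencil, then the base point free pencil trick \cite[III.3]{ACGH} gives, for every class $M$,
\begin{equation}\label{eq:trick}
\ell(M+T)+\ell(M-T)\geq 2\ell(M).
\end{equation}

\begin{thm}[{\cite[Theorem 4.2]{BELOV}}]\label{thm:belov}
A curve $X/\Q$ has infinitely many points of degree $d$ if and only if it has a function of degree $d$ over $\Q$, or there are a point $D$ of degree $d$ and a positive rank abelian subvariety $A\subseteq J(X)$ with $D+A\subseteq W_d^0(X)$.
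\end{thm}

Let $w$ be an involution of $X$, and let $\pi:X\to Y=X/w$ be the quotient map. Write $\pi_*\OO_X=\OO_Y\oplus\OO_Y(-\eta)$. We call $\eta$ the \emph{class of the double cover} and put
\[b(w)=\deg\eta=g(X)-2g(Y)+1.\]
The ramification divisor lies in the class $\pi^*\eta$, so $w$ has $2b(w)$ fixed points. We have $K_X=\pi^*(K_Y+\eta)$, and the pullback of $H^0(K_Y+\eta)$ is the space $H^0(K_X)^-$ of anti-invariant differentials. For classes $M$ on $Y$ and $L$ on $X$,
\begin{equation}\label{eq:double}
\ell(\pi^*M)=\ell(M)+\ell(M-\eta),\qquad \det\pi_*L=\Nm L-\eta.
\end{equation}
We need the Castelnuovo--Severi inequality for double covers, with its equality case.

\begin{lem}\label{lem:cs}
Let $L$ be the class of the polar divisor of a function of odd degree $d$ on $X$. Then $b(w)\leq d$. If $b(w)=d$, then $\pi_*L\cong\OO_Y^2$ and $\Nm L=\eta$.
\end{lem}

\begin{proof}
The function does not factor through $\pi$, so the two sections defining it give an injection $\OO_Y^2\to\pi_*L$. By \eqref{eq:double} the target has degree $d-b(w)$.
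\end{proof}

Let $A\subseteq J(X)$ be an elliptic curve. Composing an Abel--Jacobi map with the dual of the inclusion gives a map $\varphi_A:X\to A$, and we put $n(A)=\deg\varphi_A$. If $\theta:X\to E$ is a map to a genus $1$ curve with $\theta^*J(E)=A$, then $\theta$ factors through $\varphi_A$, so $n(A)\mid\deg\theta$. If $A\subseteq J_0(N)$ is defined over $\Q$, then so is $\varphi_A$, with the cusp $\infty$ as base point. If $A$ is new, then $n(A)$ is its modular degree.

\begin{prop}[{\cite[Theorem 3.2 and Section 7]{DHJO}}]\label{prop:data}
Let $N\in\mathcal U$.
\begin{enumerate}[(1)]
\item There is no map of degree $5$ over $\Q$ from $X_0(N)$ to an elliptic curve of positive rank.
\item If $N\notin\{74,77,79,85,88,96,98,100,103\}$, then $X_0(N)$ has no function of degree $5$ over $\Q$.
\item Let $A\subseteq J_0(N)$ be simple over $\Q$ and of positive rank. Then $N\neq 96,98,100$. For $N=74,86,111,159$, it is an elliptic curve of conductor $37,43,37,53$, respectively. For all other $N$ it is new, and $w_N$ acts trivially on it. Moreover $\dim A=2$ for $N=85$, and $\dim A=1$ for $N=82,88,92,118,123,141,142,143,155$.
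\end{enumerate}
\end{prop}

Part (3) is read off from the list of factors of positive analytic rank in \cite{DHJO}. The other factors have rank $0$ by \cite{KL}. The newforms in the list have analytic rank $1$, which gives the sign of $w_N$. Orli\'c \cite{Orlic} has recently corrected the treatment of the gonalities of $X_0(133)$ and $X_0(145)$ in \cite{NO}. Both gonalities are at least $7$, so the results quoted from \cite{DHJO} are unaffected.

\begin{lem}\label{lem:degrees}
Let $A\subseteq J_0(N)$ be an elliptic curve over $\Q$ of positive rank. If $N=111$, then $4\mid n(A)$. If $N=74$ or $86$, then one of the following holds:
\begin{enumerate}[(a)]
\item $n(A)=4$ and $w_N$ acts trivially on $A$;
\item $n(A)=6$ and, up to an isomorphism of the target, $\varphi_A$ is a degeneracy map to $X_0(N/2)$ followed by the quotient map to $X_0^+(N/2)$;
\item $n(A)\geq14$.
\end{enumerate}
\end{lem}

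\begin{proof}
Write $N=pM$ with $M\in\{37,43\}$. The curve $E=X_0^+(M)$ is alone in its isogeny class, so $A\cong E$. By \cite[Proposition 1.11 and Theorem 2.13]{DO}, the two degeneracy maps give a basis of $\operatorname{Hom}_\Q(J_0(N),E)$, in which the degree is
\[2\left((p+1)x^2+2a_p(E)xy+(p+1)y^2\right).\]
This is $8x^2-12xy+8y^2$ for $N=111$, and $(x+y)^2+5(x-y)^2$ for $N=74,86$. The only positive values below $14$ of the second form are $4$, taken at $\pm(1,1)$, and $6$, taken at $\pm(1,0)$ and $\pm(0,1)$. The vector $(1,1)$ is fixed by $w_2$ and $w_M$.
\end{proof}

\section{Translates of abelian varieties in \texorpdfstring{$W_d^0$}{Wd}}\label{sec:translates}

\subsection{Abelian varieties fixed by an involution}

\begin{prop}\label{prop:invol}
Let $w$ be an involution of $X$ with quotient $Y$ and $b=b(w)\geq1$. Let $A\subseteq J(X)$ be an abelian subvariety of dimension $k\geq1$ on which $w$ acts trivially. Let $D$ be a sum of $d$ points with distinct images in $Y$, such that $\ell(D)=1$ and $D+A\subseteq W_d^0(X)$. Then $W_{d-b}^{k-1}(Y)$ contains a translate of the $k$-dimensional abelian variety $\Nm A$.
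\end{prop}

\begin{proof}
On $A$ we have $\pi^*\Nm=2$, so $\dim\Nm A=k$. For $a$ in a dense open subset of $A$, the class $D+a$ contains exactly one effective divisor $D_a$, and the $d$ points of $D_a$ have distinct images in $Y$.

The tangent space to $W_d^0(X)$ at such a class is the annihilator of $H^0(K_X-D_a)$ in $H^0(K_X)^*$ \cite[IV.4]{ACGH}. It contains the tangent space of $A$, which also annihilates $H^0(K_X)^-$. Hence $H^0(K_X-D_a)+H^0(K_X)^-$ has codimension at least $k$ in $H^0(K_X)$. It follows that $D_a$ imposes at most $d-k$ conditions on $H^0(K_X)^-$.

Equivalently, $\Nm D_a$ imposes at most $d-k$ conditions on $H^0(K_Y+\eta)$. As $b\geq1$, Riemann--Roch shows that the number of these conditions is $d-\ell(\Nm D_a-\eta)$. So $\Nm(D+a)-\eta\in W_{d-b}^{k-1}(Y)$ for general $a$, and therefore for all $a$.
\end{proof}

\subsection{Elliptic curves}

Let $A\subseteq J(X)$ be an elliptic curve, and let $L$ be a class of degree $d$ with $\ell(L+a)=1$ for general $a\in A$. The map $\Sym^dX\to W_d^0(X)$ is an isomorphism over the locus $\ell=1$. So there is a unique morphism $A\to\Sym^dX$, $a\mapsto D_a$, with $D_a$ in the class $L+a$. Let $Z\subset X\times A$ be the divisor with fibres $D_a$. It is finite and flat of degree $d$ over $A$. If $g(X)\geq2$, every component of degree $1$ over $A$ has the form $\{x\}\times A$.

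\begin{definition}
The translate $L+A$ is \emph{irreducible} if $Z$ is geometrically integral.
\end{definition}

Suppose that $L+A$ is irreducible. Then $Z$ is also finite over $X$, say of degree $e$, and we obtain a morphism
\[\psi:X\to\Sym^eA,\qquad x\mapsto Z_x,\]
where $a\in Z_x$ if and only if $x\in D_a$. Let $X'$ be the normalization of $\psi(X)$, let $\theta:X\to X'$ be the induced map, and put $m=\deg\theta$.

The next two propositions follow the strategy of \cite{AH,KV}. For the minimum density degree, compare \cite[Theorem 1.3 and Proposition 6.3]{KV}.

\begin{prop}\label{prop:genus}
Let $L+A$ be irreducible. Then $m\mid d$, $A\subseteq\theta^*J(X')$ and
\[g(X')\leq\binom{d/m}{2}+1.\]
In particular, if $m=d$, then $g(X')=1$ and $n(A)\mid d$.
\end{prop}

\begin{proof}
The divisor $Z$ is the pullback of an integral divisor on $X'\times A$. Thus $D_a=\theta^*D'_a$, where $\deg D'_a=d/m$ and $\ell(D'_a)=1$ for general $a$. The homomorphism $A\to J(X')$, $a\mapsto D'_a-D'_0$, followed by $\theta^*$ is the inclusion of $A$. So it is an embedding, and $A\subseteq\theta^*J(X')$. We may therefore replace $X$ by $X'$ and assume $m=1$.

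Let $\ell_k$ be the value of $\ell(kL+c)$ for general $c\in A$, and put $s_k=\ell_k-\ell_{k-1}$. Then $\ell_0=0$ and $s_1=1$. We claim that, for $k\geq1$,
\begin{equation}\label{eq:growth}
\min(d,s_k+1)\leq s_{k+1}\leq d.
\end{equation}
Since $\ell_k=kd+1-g(X)$ for large $k$, we have
\begin{equation}\label{eq:sum}
g(X)-1=\sum_{k\geq1}(d-s_k),
\end{equation}
so the claim implies the proposition.

Fix a general $a$ and write $D_a=x_1+\dots+x_d$. As $m=1$, the divisors $Z_{x_i}$ are pairwise distinct. For general $c$, let $U_{k,c}$ be the image of $H^0(kL+c)$ in the direct sum of the fibres of $kL+c$ at $x_1,\dots,x_d$. The kernel is $H^0((k-1)L+c-a)$, so $\dim U_{k,c}=s_k\leq d$.

Let $\sigma_t$ be a section with divisor $D_t$. For general $t$ it vanishes at none of the $x_i$, and $\sigma_tU_{k,c}\subseteq U_{k+1,c+t}$. This gives $s_k\leq s_{k+1}$. By induction, it also shows that $U_{k,c}$ contains a vector with no zero coordinate.

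Suppose that $s_{k+1}=s_k<d$. Then $U_{k+1,c+t}=\sigma_tU_{k,c}$ for general $(c,t)$. Since $U_{k,c}$ is not a coordinate subspace, it has two nonzero Pl\"ucker coordinates with index sets $I\cup\{i\}$ and $I\cup\{j\}$, where $i\neq j$.

Realize the classes $kL+c$ as the fibres of $\mathcal L_k=\OO(Z)\otimes\mathrm{pr}_X^*\OO((k-1)L)$. The ratio of the two Pl\"ucker coordinates is then a nonzero meromorphic section $G_k$ of $\OO_A(Z_{x_i}-Z_{x_j})$. Define $G_{k+1}$ using the same index sets. Let $\mu:A\times A\to A$ be the addition. By the seesaw principle, $(1\times\mu)^*\mathcal L_{k+1}$ and $\mathrm{pr}_{12}^*\mathcal L_k\otimes\mathrm{pr}_{13}^*\mathcal L_1$ differ by a line bundle from $A\times A$, which cancels in the ratio. Hence $G_{k+1}(c+t)=G_k(c)\sigma_t(x_i)/\sigma_t(x_j)$, and on $A\times A$ we get
\[\mu^*\dv G_{k+1}=\mathrm{pr}_1^*\dv G_k+\mathrm{pr}_2^*(Z_{x_i}-Z_{x_j}).\]
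No two of these three divisors have a common component, so all three vanish. This contradicts $Z_{x_i}\neq Z_{x_j}$ and proves \eqref{eq:growth}.
\end{proof}

The case $d=2$ recovers a result of \cite{HS}, in the form that we need.

\begin{cor}\label{cor:two}
If $g(X)\geq3$ and $W_2^0(X)$ contains a translate of an elliptic curve $A$, then $A=\theta^*J(X')$ for a double cover $\theta:X\to X'$ of a genus $1$ curve.
\end{cor}

\begin{proof}
There is at most one $g_2^1$, so $Z$ is defined. It is integral, since otherwise $D_a$ would be constant. Proposition \ref{prop:genus} excludes $m=1$.
\end{proof}

\begin{prop}\label{prop:five}
Let $L+A$ be irreducible with $d=5$ and $m=1$, and let $g=g(X)\geq8$. Then one of the following holds.
\begin{enumerate}[(1)]
\item We have $e=2$, the composite of $\psi$ with the sum map $\Sym^2A\to A$ is $\varphi_A$ up to translation, and
\[2g-2\leq(n(A)-1)(10-n(A)).\]
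\item We have $g=8$, and $\ell(K_X-2L+a)=1$ for general $a\in A$.
\end{enumerate}
\end{prop}

\begin{proof}
We keep the notation of the previous proof. If $s_2\geq3$, then \eqref{eq:growth} and \eqref{eq:sum} give $g-1\leq4+2+1$. Hence $g=8$ and $\ell_2=4$, and (2) follows from Riemann--Roch. So assume that $s_2=2$, that is, $\ell_2=3$.

Call $a\in A$ \emph{good} if $D_a$ is reduced and the divisors $Z_x$, $x\in D_a$, are reduced and pairwise distinct. All but finitely many $a$ are good. We first show that if $a$ is good and $a'\neq a$, then $D_a$ and $D_{a'}$ share at most one point.

Suppose that they share $x\neq x'$. Some $D_t$ contains $x$ but not $x'$, and vice versa. For general $c$, the divisors $D_t+D_{c-t}$ then show that $x$ and $x'$ impose independent conditions on $|2L+c|\cong\PP^2$. So only one member passes through both, and $D_a+D_{c-a}=D_{a'}+D_{c-a'}$. For general $c$ the divisors $D_a$ and $D_{c-a'}$ are disjoint. Thus $D_a=D_{a'}$, a contradiction.

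Now fix a general $c$. For every $a$, at least one of $a$ and $c-a$ is good. Consider
\[\gamma:A/(a\sim c-a)\cong\PP^1\longrightarrow|2L+c|\cong\PP^2,\qquad a\mapsto D_a+D_{c-a}.\]
If $a$ is good and $\gamma(a)=\gamma(a')$, then $D_a$ shares at least three points with $D_{a'}$ or with $D_{c-a'}$. So $a\in\{a',c-a'\}$, and $\gamma$ is injective.

The line of divisors containing a point $x$ pulls back to $Z_x+(c-Z_x)$ on $A$, hence to a divisor of degree $e$ on $\PP^1$. Let $a$ be good. If $a\neq c-a$, take $x\in D_a$ outside $D_{c-a}$. If $a=c-a$, take any $x\in D_a$. In both cases the divisor on $\PP^1$ has multiplicity $1$ at the image of $a$. So $\gamma$ is an embedding, and its image is a smooth plane curve of genus $0$ and degree $e$. Hence $e\leq2$. As $\psi$ is birational onto its image and $g>1$, we get $e=2$.

The correspondence $Z$ induces the inclusion $A\to J(X)$, so its transpose induces the dual map. This identifies the sum of $Z_x$ with $\varphi_A(x)$ up to translation.

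Numerical classes on $\Sym^2A$ are generated by the class $H$ of the sections $H_a=\{a+t:t\in A\}$ and the class $F$ of a fibre of the sum map. Here $H^2=HF=1$ and $F^2=0$, and the canonical class is $-2H+F$. The curve $\Gamma=\psi(X)$ has $\Gamma H=5$ and $\Gamma F=n$, where $n=n(A)$. So $\Gamma\equiv nH-(n-5)F$, and adjunction gives $2p_a(\Gamma)-2=(n-1)(10-n)$.
\end{proof}

\section{Positive rank translates through quintic points}\label{sec:posrank}

The goal of this section is the following theorem.

\begin{thm}\label{thm:av}
Let $N\in\mathcal U$, and let $D$ be a quintic point of $X_0(N)$ with $\ell(D)=1$. Then there is no positive rank abelian subvariety $A\subseteq J_0(N)$ with $D+A\subseteq W_5^0(X_0(N))$.
\end{thm}

Throughout the section we suppose that $A$ exists, and we put $X=X_0(N)$ and $g=g(X)$. Note that $g\geq6$. Passing to a subvariety, we may assume that $A$ is simple over $\Q$, so that Proposition \ref{prop:data}(3) applies.

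\begin{lem}\label{lem:setup}
\begin{enumerate}[(1)]
\item Let $w$ be an Atkin--Lehner involution with $b(w)\geq1$ that acts trivially on $A$. Then Proposition \ref{prop:invol} applies to $D+A$, and $b(w)\leq3$.
\item If $\dim A=1$, then $D+A$ is irreducible and $m=1$. In particular $g\leq11$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A quintic field has no subfield of index $2$, so the five points of $D$ have distinct images in $Y=X/w$. Hence $W^0_{5-b(w)}(Y)$ contains a translate of a nonzero abelian variety. This is impossible if $b(w)\geq5$. It is also impossible if $b(w)=4$, because then $W_1^0(Y)\cong Y$ has genus $(g-3)/2>1$.

(2) The divisor $Z$ is defined over $\Q$, and its fibre over $0$ is the reduced divisor $D$. So $Z$ is reduced, and each point of $D$ lies on exactly one geometric component. The Galois group therefore permutes the components transitively, and their common degree over $A$ is $1$ or $5$. It is not $1$, since $D_a$ is not constant. If $m=5$, then $n(A)=5$, contrary to Proposition \ref{prop:data}(1). So $m=1$, and Proposition \ref{prop:genus} gives $g\leq11$.
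\end{proof}

\begin{prop}\label{prop:most}
Theorem \ref{thm:av} holds for $N\neq74$.
\end{prop}

\begin{proof}
For $N=96,98,100$ there is nothing to prove. For $N=118$, $123$, $141$, $142$, $143$, $155$, $159$ we have $\dim A=1$ and $g\geq13$, contrary to Lemma \ref{lem:setup}(2).

For the levels in the following table take $w=w_N$, except for $N=82$. There $A$ is isogenous to $X_0^*(82)$, and we take $w=w_{41}$. In each case $w$ acts trivially on $A$ and $b(w)\geq4$, contrary to Lemma \ref{lem:setup}(1).
\[
\begin{array}{|c|cccccccccccccc|}
\hline
N&77&79&82&83&89&99&101&103&107&128&131&145&167&191\\\hline
g&7&6&9&7&7&9&8&8&9&9&11&13&14&16\\
g(X/w)&2&1&3&1&1&3&1&2&2&3&1&5&2&2\\
b(w)&4&5&4&6&6&4&7&5&6&4&10&4&11&13\\\hline
\end{array}
\]

For $N=85$, the curve $Y=X/w_{85}$ has genus $3$ and $b(w_{85})=2$. By Proposition \ref{prop:invol}, $W_3^1(Y)$ contains a surface. But $W_3^1(Y)=K_Y-W_1^0(Y)$ is a curve.

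For $N=86$ take $w=w_{43}$, and for $N=92$ take $w=w_{92}$. In both cases $w$ acts trivially on $A$, $g=10$, $g(X/w)=4$ and $b(w)=3$. So $W_2^0(X/w)$ contains a translate of $\Nm A$. By Corollary \ref{cor:two}, $A=\pi^*\Nm A$ is pulled back from a genus $1$ curve by a map of degree $4$, and so $n(A)\mid4$. For $N=92$ this is false, as the modular degree is $6$. For $N=86$, Lemma \ref{lem:degrees} shows that $w_{86}$ acts trivially on $A$. Since $g(X/w_{86})=3$, we have $b(w_{86})=5$, contrary to Lemma \ref{lem:setup}(1).

For $N=88$ and $111$ we have $g=9$ and $11$, so case (1) of Proposition \ref{prop:five} holds. For $N=88$ the modular degree is $n(A)=8$, and the inequality reads $16\leq14$. For $N=111$ the inequality forces $n(A)\in\{5,6\}$, whereas $4\mid n(A)$ by Lemma \ref{lem:degrees}.
\end{proof}

\begin{prop}\label{prop:av74}
Theorem \ref{thm:av} holds for $N=74$.
\end{prop}

\begin{proof}
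The curve $X$ has genus $8$ and is neither hyperelliptic nor bielliptic \cite{Ogg,Bars}. Its only involutions are $w_2,w_{37},w_{74}$ \cite{KM}, with quotients of genus $4,4,2$. Since $b(w_{74})=5$, the involution $w_{74}$ does not act trivially on $A$. By Lemma \ref{lem:degrees}, $n(A)=6$ or $n(A)\geq14$. We exclude both cases of Proposition \ref{prop:five}, applied with $L=D$.

\emph{Case (2).} Consider the divisor in $X\times A$ attached to the translate $K_X-2D+A$, which has degree $4$ over $A$. A component of degree $2$ would give a nonconstant map $A\to\Sym^2X\cong W_2^0(X)$, and $X$ would be bielliptic by Corollary \ref{cor:two}. So, after removing a constant component if there is one, we obtain an irreducible translate of $A$ of degree $d\in\{3,4\}$. We apply Proposition \ref{prop:genus} to this translate.

If $m=1$, then $g\leq7$. If $m=d$, then $n(A)\leq4$. If $d=4$ and $m=2$, then an involution with quotient of genus at most $2$ acts trivially on $A$, and this involution is $w_{74}$. All three are impossible.

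\emph{Case (1).} The inequality forces $n(A)=6$. So $\psi$ followed by the sum map equals $\beta\circ\rho$, where $\rho:X\to B=X_0(37)$ is a degeneracy map, of degree $3$, and $\beta:B\to A$ is a quotient map for $w=w_{37}$. Note that $\rho$ commutes with $w$. Consider the ruled surface
\[p:S=B\times_A\Sym^2A\to B.\]
The map $(\rho,\psi)$ sends $X$ birationally onto a curve $\Gamma\subset S$. Let $h$ be the section of $p$ obtained from $H_0$ by base change. It pulls back to $D$ on $X$. Its normal bundle $\mathfrak e\in\Pic(B)$ is the pullback under $\beta$ of a class of degree $1$. So $\deg\mathfrak e=2$ and $w\mathfrak e=\mathfrak e$.

We have $K_S=-2h+p^*(K_B+\mathfrak e)$, and $\Gamma\sim3h+p^*\mathfrak b$ for some class $\mathfrak b$. Restricting to $h$ gives $\Nm_\rho D\sim3\mathfrak e+\mathfrak b$. Therefore
\[K_S+\Gamma\sim h+p^*(K_B+\Nm_\rho D-2\mathfrak e).\]
This class has degree $5+3(2+5-4)=14=2g-2$ on $\Gamma$. Hence $\Gamma$ is smooth, and
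\[K_X\sim D+\rho^*(K_B+\Nm_\rho D-2\mathfrak e).\]
Let $\xi$ be the class of $D-wD$. Applying $1-w$ gives $\xi+\rho^*\Nm_\rho\xi=0$, and taking norms gives $4\Nm_\rho\xi=0$. The torsion subgroup of $J_0(37)(\Q)$ has order $3$ \cite[Theorem 1]{Mazur77}. So $\Nm_\rho\xi=0$, and hence $\xi=0$.

Since $\ell(D)=1$, we get $wD=D$. As $D$ is a closed point of odd degree, $w$ fixes one of its geometric points, and therefore all five. But $w_{37}$ has only two fixed points on $X$.
\end{proof}

\section{Functions of degree 5}\label{sec:functions}

\begin{thm}\label{thm:fun}
For $N\in\{74,77,79,85,88,96,98,100,103\}$, the curve $X_0(N)$ has no function of degree $5$ over $\Q$.
\end{thm}

The theorem is the union of Propositions \ref{prop:88}--\ref{prop:74} and \ref{prop:85}--\ref{prop:100}. In their proofs we put $X=X_0(N)$, suppose that such a function exists, and write $L$ for the class of its polar divisor. Thus $L$ is rational and base point free.

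\subsection{The curves of genus 9}

\begin{prop}\label{prop:88}
The curve $X_0(88)$ has no function of degree $5$ over $\C$.
\end{prop}

\begin{proof}
The map $z\mapsto2z$ gives a double cover $X\to X_0(44)$ which commutes with $w_{11}$. So its involution $\sigma:z\mapsto z+\frac12$ generates a Klein four-group $V$ together with $w_{11}$. We have $g(X)=9$, $g(X/\sigma)=4$, $g(X/w_{11})=5$ and $g(X/V)=g(X_0(44)/w_{11})=1$. The relation
\[g(X)+2g(X/V)=g(X/\sigma)+g(X/w_{11})+g(X/\sigma w_{11})\]
gives $g(X/\sigma w_{11})=2$. Hence $b(\sigma w_{11})=6$, and Lemma \ref{lem:cs} applies.
\end{proof}

\begin{prop}\label{prop:96}
The curve $X_0(96)$ has no function of degree $5$ over $\C$.
\end{prop}

\begin{proof}
The natural double cover $X\to Y=X_0(48)$ is branched at the eight cusps whose denominator is not divisible by $8$. The curve $Y$ has genus $3$ and hyperelliptic involution $\iota(z)=(6z-1)/(48z-6)$ \cite{Ogg}. This involution exchanges the denominators $1\leftrightarrow6$, $2\leftrightarrow3$, $4\leftrightarrow12$ and $8\leftrightarrow48$. So the branch locus consists of four fibres of $Y\to Y/\iota$.

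The map $\sigma:z\mapsto z+\frac14$ acts on $X$ and on $Y$. It fixes $\infty$ and multiplies $q$ by $i$, so $Y/\iota$ has a coordinate $x$ with $x\circ\sigma=ix$. Write $Y:y^2=F(x)$, and let $p_1(x)=0$ define the four fibres. A $\sigma$-stable subset of $\PP^1$ of size $4$ or $8$ avoids $0$ and $\infty$. So $p_1$ and $F$ are polynomials in $x^4$, of degrees $4$ and $8$ in $x$.

Two double covers of $Y$ with the same branch locus differ by an unramified one. Hence $\C(X)=\C(Y)(\sqrt{p_1p_2})$ for a factorization $F=p_2p_3$ into factors of even degree, which is unique up to order and scalars. By uniqueness, $\sigma$ preserves or exchanges the root sets of $p_2$ and $p_3$. So both are even polynomials, of degrees $\{4,4\}$ or $\{0,8\}$. In the second case $X$ is a double cover of the genus $1$ curve with function field $\C(x,\sqrt{p_1})$, and Lemma \ref{lem:cs} applies with $b=8$. So we may assume that $p_1,p_2,p_3$ are pairwise coprime, squarefree, even quartics.

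Choose $y_j\in\C(X)$ with $y_j^2=p_1p_2p_3/p_j$. The differentials $x^rdx/y_j$, $0\leq r\leq2$, are holomorphic. Let $\tau$ be a function of degree $5$, and let $P_1+\dots+P_5$ be a general fibre. Since $x$ has degree $4$, the functions $x$ and $\tau$ generate $\C(X)$. So the values $x_i=x(P_i)$ are distinct. The trace of a holomorphic differential under $\tau$ vanishes, and hence
\[\sum_{i=1}^5\frac{(dx/d\tau)(P_i)}{y_j(P_i)}\,x_i^r=0\qquad(r=0,1,2).\]
Put $\Pi=\prod(x-x_i)$. The solutions of $\sum c_ix_i^r=0$, $r=0,1,2$, are $c_i=v(x_i)/\Pi'(x_i)$ with $\deg v\leq1$. Squaring, we obtain polynomials $v_1,v_2,v_3$ of degree at most $1$ and constants $\mu_i\neq0$ such that $v_j(x_i)^2=\mu_ip_j(x_i)$ for all $i,j$. Hence the cross product satisfies
\[(v_1^2,v_2^2,v_3^2)\times(p_1,p_2,p_3)=\Pi\cdot(m_1,m_2,m_3),\qquad\deg m_j\leq1.\]
It is nonzero because $p_1/p_2$ is not a square. We have $\sum m_jp_j=\sum m_jv_j^2=0$.

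As the $p_j$ are even, the constant terms and the linear terms of the $m_j$ each give a linear relation among the $p_j$. By coprimality, a nonzero relation is unique up to a scalar and has no zero coefficient. It follows that $\sum\alpha_jv_j^2=0$ with nonzero constants $\alpha_j$. This forces the $v_j$ to be proportional. Then $p_1/p_2$, which has degree $4$, takes the same value at the five points $x_i$, a contradiction.
\end{proof}

\subsection{Equality in the Castelnuovo--Severi inequality}

For $N=74,79,103$ put $w=w_N$ and $Y=X/w$. Then $g(Y)=2,1,2$, respectively, and $b(w)=5$. By Lemma \ref{lem:cs},
\begin{equation}\label{eq:equality}
\pi_*L\cong\OO_Y^2,\qquad\Nm L=\eta.
\end{equation}
For the two prime levels we study the torsion class $L-wL$. This class is also the basis of the Mordell--Weil sieves in \cite{NO,Orlic}, and a similar descent of an invariant class appears in \cite[Section 3]{Orlic}.

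\begin{prop}\label{prop:prime}
For $p=79,103$, the curve $X_0(p)$ has no function of degree $5$ over $\Q$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:data}(3), $(1-w)J_0(p)$ has rank $0$. So
\[L-wL=(1-w)(L-5\infty)+5(\infty-0)\]
is torsion. By \cite[Theorem 1 and Appendix]{Mazur77}, the torsion subgroup of $J_0(p)(\Q)$ is generated by $\infty-0$ and injects into the component group at $p$. Its order is $13$ for $p=79$ and $17$ for $p=103$.

Since $p\equiv7\pmod{12}$, the special fibre of the minimal regular model over $\Z_p$ has three components. The involution $w$ exchanges the components through $\infty$ and $0$, and preserves the third. Take a rational effective divisor in $|L|$, and let $d_\infty,d_0\geq0$ be the intersection numbers of its closure with the first two components. Then $d_\infty+d_0\leq5$, and comparing images in the component group gives
\[L-wL=k(\infty-0),\qquad k=d_\infty-d_0.\]
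As $|k|\leq5$ and $\infty-0$ has order at least $13$, the integer $k$ does not depend on the divisor. A divisor through $\infty$ gives $k\geq-3$, and a divisor through $0$ gives $k\leq3$. Replacing $L$ by $wL$ if necessary, we may assume that $0\leq k\leq3$.

The line bundle $L-k\infty$ is $w$-invariant. Over $\overline\Q$, the involution $w$ lifts to an involution of it in two ways, which differ by sign. Choose one, and let $S$ be the sum of the fixed points at which it acts by $-1$. Then
\[L=k\infty+S+\pi^*M\]
for some class $M$ on $Y$. The other lift replaces $S$ by its complement, so $S$ is stable under a subgroup of index at most $2$ in the Galois group. The fixed points of $w$ form two Galois orbits $R_1,R_2$ of size $5$, with complex multiplication of discriminants $-p$ and $-4p$. Hence $S$ is a union of these orbits. By parity, we may take $S=0$ if $k$ is odd, and either $S=R_1$ or $S=R_2$, as we please, if $k$ is even. In all cases there is a nonzero map $M\to\pi_*L\cong\OO_Y^2$, so $-M$ is effective.

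If $k$ is odd, then $\deg M>0$, which is impossible. If $k=2$, then $M=-y$ for a point $y$, and $L+\pi^*y\sim2\infty+R_1$. By \eqref{eq:equality}, $\ell(L+\pi^*y)=2\ell(y)=2=\ell(L)$. So $\pi^*y\leq2\infty+R_1$, which is false. Hence $k=0$, $M=0$ and $R_1\sim L\sim R_2$.

The prime $2$ splits in $\Q(\sqrt{-p})$, so the Hecke operator $T_2$ satisfies $T_2R_1=2R_1+R_2$. Therefore the isogeny $T_2-3$ kills $R_1-5\infty$. This class is thus a rational torsion point, hence a multiple of $\infty-0$, and its norm to $Y$ vanishes. We conclude that $\eta=\Nm L=5\pi(\infty)$. By Riemann--Roch, $5\pi(\infty)$ then imposes only four conditions on $H^0(K_Y+\eta)$. To get a contradiction, we exhibit cusp forms of weight $2$ with $w$-eigenvalue $-1$ and with $q$-orders $1,2,3,4,5$.

Let $\vartheta_1,\vartheta_2,\vartheta_3$ be the theta series of the binary quadratic forms
\[[1,1,20],\ [2,1,10],\ [4,1,5]\quad(p=79),\qquad[1,1,26],\ [2,1,13],\ [4,3,7]\quad(p=103).\]
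They satisfy $\vartheta_i(-1/pz)=-i\sqrt p\,z\,\vartheta_i(z)$. So their pairwise products lie in $M_2(\Gamma_0(p))$ and have $w$-eigenvalue $-1$. A combination of such products that vanishes at $\infty$ is a cusp form. Put $u_0=\vartheta_3$, $u_1=(\vartheta_1-\vartheta_3)/2$ and $u_2=(\vartheta_2-\vartheta_3)/2$. Then $u_0=1+O(q^4)$ and
\begin{align*}
p=79:&\quad u_1=q-q^5+O(q^8),&u_2&=q^2-q^4-q^5+O(q^8),\\
p=103:&\quad u_1=q+O(q^7),&u_2&=q^2-q^4-q^7+O(q^{13}).
\end{align*}
The forms $u_0u_1,u_1^2,u_1u_2,u_2^2$ have orders $1,2,3,4$. Finally,
\begin{align*}
u_1^2-u_0u_2-u_2^2&=q^5+O(q^6)&&(p=79),\\
T_2(u_2^2)-u_1^2+2u_1u_2-u_2^2&=-2q^5+O(q^6)&&(p=103).\qedhere
\end{align*}
\end{proof}

For $N=74$, and later for $N=77$ and $98$, we use the rational cusp forms of Table \ref{tab:forms}. Each is determined within its Atkin--Lehner eigenspace by its first three coefficients.

\begin{table}[ht]
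\[
\begin{array}{|c|c|c|rrrrrrrrr|}
\hline
N&\text{form}&\text{signs}&a_1&a_2&a_3&a_4&a_5&a_6&a_7&a_8&a_9\\\hline
74&f_0&++&1&0&-3&-2&-2&0&-1&4&6\\
(w_2,w_{37})&f_1&--&1&-2&1&-2&0&-2&-1&4&-2\\
&h_0&+-&1&-1&1&1&0&-1&2&-1&1\\
&h_1&-+&1&1&-1&1&2&-1&-2&1&-1\\
&h_2&+-&1&3&1&-3&0&3&-2&-5&-3\\
&h_3&-+&1&5&7&-3&-14&-5&10&5&-13\\
&h_4&-+&1&-1&-1&3&-2&5&0&-1&1\\\hline
77&f_0&++&1&0&-3&-2&-1&0&-1&0&6\\
(w_7,w_{11})&f_1&--&1&-2&-1&2&1&2&-9&0&-2\\
&u&+-&1&1&2&-1&-2&2&-1&-3&1\\
&v&+-&0&1&1&-1&-1&0&-2&-1&1\\\hline
98&f_0&++&1&-1&-2&1&0&2&-6&-1&1\\
(w_{49},w_2)&f_1&--&1&-1&0&-3&0&0&0&-1&-3\\
&u&+-&1&1&0&1&0&0&0&1&-1\\
&v&+-&0&0&1&0&-2&1&0&0&0\\\hline
\end{array}
\]
\caption{Atkin--Lehner eigenforms $\sum a_nq^n$ in $S_2(\Gamma_0(N))$.}\label{tab:forms}
\end{table}

\begin{prop}\label{prop:74}
The curve $X_0(74)$ has no function of degree $5$ over $\Q$.
\end{prop}

\begin{proof}
The forms in Table \ref{tab:forms} satisfy
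\begin{equation}\label{eq:74}
f_0h_i=f_1h_{i+1}\quad(i=0,1,2),\qquad16f_1^2=37h_0^2-2h_1^2-3h_2^2-16h_4^2.
\end{equation}
Indeed, the table shows that in each relation the difference of the two sides is $O(q^{10})$. This difference is an Atkin--Lehner eigenform, so as a quadratic differential it vanishes to order at least $8$ at each of the four cusps. Since $32>\deg2K_X=28$, it is zero.

The forms $f_0,f_1$ are a basis of $H^0(K_Y)$, and the $h_i$ lie in $H^0(K_Y+\eta)$. Let $K_1$ be the divisor of $f_1$ on $Y$. It is disjoint from the divisor of $f_0$. By \eqref{eq:74}, the forms $h_0,h_1,h_2$ vanish on $K_1$, and then so does $h_4$. Removing $K_1$ from these four independent forms, we obtain a rational basis $t_0,t_1,t_2,t_4$ of $H^0(\eta)$.

This basis embeds $Y$ in $\PP^3$ as a curve of degree $5$. By B\'ezout's theorem the curve lies on only one quadric, which is $t_1^2=t_0t_2$ by \eqref{eq:74}. Since $f_1/h_0$ is anti-invariant under $w$, the field $\Q(X)$ is obtained from $\Q(Y)$ by adjoining a square root of $s/t_0^2$, where
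\[s=37t_0^2-2t_1^2-3t_2^2-16t_4^2\in H^0(2\eta).\]

By \eqref{eq:equality}, the norm on $H^0(L)$ is a binary quadratic form with rational coefficients $\alpha,\beta,\gamma\in H^0(\eta)$. A square root of $(\beta^2-4\alpha\gamma)/t_0^2$ also generates $\Q(X)$ over $\Q(Y)$. So $s$ and $\beta^2-4\alpha\gamma$ both have the ten branch points as their divisor, and their ratio is the square of a rational number. After rescaling, $\beta^2-4\alpha\gamma=s$ on $Y$. Hence, for some $\lambda\in\Q$, we have an identity of quadratic forms
\[\beta^2-4\alpha\gamma=37t_0^2-\lambda t_0t_2-3t_2^2+(\lambda-2)t_1^2-16t_4^2.\]
The left side has rank at most $3$. The determinant of the right side is $4(\lambda-2)(\lambda^2+444)$, so $\lambda=2$. The right side then has rank $3$ and signature $(1,2)$. But a form $\beta^2-4\alpha\gamma$ of rank $3$ has signature $(2,1)$.
\end{proof}

\subsection{The curves of genus 7}

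The curves with $N=77,85,98,100$ have genus $7$ and are neither hyperelliptic nor trigonal \cite{Ogg,HaSh}. They have no $g_5^2$ either, since a plane quintic has genus at most $6$. We write $K=K_X$. The next lemma reduces the problem to one about linear systems of degree $6$.

\begin{lem}\label{lem:seven}
Let $X$ be one of these curves, and let $T$ be a $g_4^1$ on $X$.
\begin{enumerate}[(1)]
\item If $H$ is a $g_6^2$, then $H-T$ and $K-H-T$ are effective.
\item Suppose that the class $T$ is rational and that $\Sym^2H^0(K-T)\to H^0(2K-2T)$ is not injective. Then there are a rational effective divisor $D_2$ of degree $2$ and a point $P\in X(\Q)$ such that $H=K-T-D_2$ is a $g_6^2$ and $L=H-P$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:trick} and Riemann--Roch, $\ell(H-T)+\ell(K-H-T)\geq2$. Both classes have degree $2$, so each term is at most $1$.

(2) We have $\ell(K-T)=4$, and $|K-T|$ is base point free because there is no $g_5^2$. By hypothesis it maps $X$ into a quadric $Q\subset\PP^3$. By \eqref{eq:trick}, applied to the pencil $L$, we have $\ell(T+L)\geq4$. So $K-T-L$ contains an effective divisor $D_3$ of degree $3$. It is unique, hence rational.

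Let $s_0,s_1$ be a basis of $H^0(K-T-D_3)\subset H^0(K-T)$. Suppose that $|K-T|$ embeds the scheme $D_3$. Then the line $s_0=s_1=0$ meets $Q$ in a scheme of length at least $3$, so it lies on $Q$. Thus $Q$ has an equation $s_0t_1-s_1t_0=0$ with linear forms $t_0,t_1$. Since $L$ is base point free, the function $t_0/s_0=t_1/s_1$ on $X$ has poles bounded by $D_3$, so it is constant. The equation of $Q$ is then identically zero, a contradiction.

Hence some $D_2\leq D_3$ of degree $2$ has $\ell(K-T-D_2)=3$. Suppose that $D_2'\neq D_2$ is another such divisor, and let $P'$ be their common point. Then
\[H^0(K-T-D_2)=H^0(K-T-P')=H^0(K-T-D_2'),\]
so $L=K-T-D_3$ is a $g_5^2$, which is impossible. So $D_2$ is unique, and both $D_2$ and $P=D_3-D_2$ are rational.
\end{proof}

\begin{prop}\label{prop:85}
The curve $X_0(85)$ has no function of degree $5$ over $\Q$.
\end{prop}

\begin{proof}
Let $\phi:X\to B=X_0^*(85)$ be the quotient map, so $g(B)=2$. The involutions $w_5$ and $w_{17}$ act freely. The fixed points of $w_{85}$ have discriminant $-340$, of class number $4$. They form a single closed point $R$ of degree $4$.

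The \'etale cover $X/w_{85}\to B$ corresponds to the difference of two Weierstrass points $P_1,P_2$ of $B$. So $P_1$ pulls back to the unique $g_2^1$ of $X/w_{85}$, and $T=\phi^*P_1$ is a rational $g_4^1$. We have $K=2T+R$. Moreover $R\sim\phi^*\zeta$, where $\zeta$ is the class of the double cover $X/w_5\to B$, of degree $1$.

Thus $K-T=\phi^*(P_1+\zeta)$, and $H^0(K-T)$ has a basis of four Atkin--Lehner eigenvectors. Their squares lie in the pullback of $H^0(2P_1+2\zeta)$, which has dimension $3$. So Lemma \ref{lem:seven}(2) applies. By part (1), the class $H-T=R-D_2$ is effective. As $R$ is a closed point and $D_2$ is rational, $D_2\not\leq R$. Therefore $\ell(R)\geq2$.

It follows that some nonconstant Atkin--Lehner eigenfunction has poles bounded by $R$. It has a simple pole at a fixed point of $w_{85}$, so it is anti-invariant under $w_{85}$. Hence it descends to a function of degree at most $2$ on $X/w_5$ or on $X/w_{17}$. But these two curves of genus $4$ are not hyperelliptic \cite{FH}.
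\end{proof}

\begin{prop}\label{prop:77}
The curves $X_0(77)$ and $X_0(98)$ have no function of degree $5$ over $\Q$.
\end{prop}

\begin{proof}
Put $E=X_0^*(N)$ and $Y=X/w_N$. Let $C=X/w_7$ for $N=77$, and $C=X/w_{49}$ for $N=98$. These curves have genus $1$, $2$ and $3$. The third Atkin--Lehner involution acts freely. So $Y\to E$ and $\kappa:C\to E$ have disjoint branch loci, and $X=Y\times_EC$. Let $\epsilon$ and $\zeta$ be the classes of these two double covers of $E$, of degrees $1$ and $2$. We regard $\epsilon$ and $P_0=\zeta-\epsilon$ as points of $E$.

We compute $P_0$ from Table \ref{tab:forms}. The form $f_0$ is the differential of $E$, the forms $f_0,f_1$ span $H^0(K_Y)$, and $f_0,u,v$ span $H^0(K_C)$. Hence, on $E$, the function $h=u/v$ has degree $2$ and polar divisor in $|\zeta|$, the function $(f_0/f_1)^2$ has polar divisor $2\epsilon$, and the poles of $(f_0/v)^2$ are bounded by twice those of $h$. Also $\Q(C)=\Q(E)(f_0/v)$. These bounds and the tabulated coefficients determine the three functions:
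\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}
\hline
&N=77&N=98\\\hline
E&y^2+y=x^3+2x&y^2=(x+1)(4x^2-3x+1)\\
x&q^{-2}+2+q+3q^2+\cdots&q^{-2}+q^{-1}+2+2q+\cdots\\
f_0\,dq/q&dx/(2y+1)&-dx/y\\
h&-(y+4)/(x-2)&x\\
(f_0/f_1)^2&(y-2x)/(y+2x)&(x-3)/(x+1)\\
(f_0/v)^2&(12x-5h^2-14h-1)/7&x^2+2x+6-2y\\\hline
\zeta&O+(2,3)&2O\\
\epsilon&(2,-4)&(-1,0)\\
P_0&(0,0)&(-1,0)\\
(f_0/v)^2(P_0)&-7&5\\\hline
\end{array}
\]
We draw two conclusions. First, $u/v$ and $f_0/v$ generate $\Q(C)$, so $C$ is not hyperelliptic. Second, $C$ has no rational point above $P_0$.

Let $\phi:X\to E$ and $\rho:X\to C$ be the quotient maps, and let $T=\phi^*\epsilon$. This is the pullback of $K_Y$, so it is a rational $g_4^1$. We have $K-T=\phi^*\zeta=\rho^*K_C$, with eigenspace decomposition
\[H^0(K-T)\cong H^0(\zeta)\oplus H^0(\zeta-\epsilon)\oplus H^0(\OO_E).\]
The summands have dimensions $2,1,1$. So the invariant part of $\Sym^2H^0(K-T)$ has dimension $5$. It maps to $H^0(2\zeta)$, of dimension $4$, and Lemma \ref{lem:seven}(2) applies.

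The divisor $D_2$ imposes only one condition on $H^0(\rho^*K_C)$. Since $K_C$ is very ample, $D_2=\rho^*c$ for some $c\in C(\Q)$. The class of the double cover $\rho$ is $\kappa^*\epsilon$, so \eqref{eq:double} gives
\[3=\ell(\rho^*(K_C-c))=2+\ell(\kappa^*P_0-c).\]
As $C$ is not hyperelliptic, $c$ lies above $P_0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:100}
The curve $X_0(100)$ has no function of degree $5$ over $\Q$.
\end{prop}

\begin{proof}
The rational points of $X$ are cusps \cite{Mazur78,Kenku}. They are the cusps $A_1,A_2,A_3$ with denominators $1,2,4$, and $B_1,B_2,B_3$ with denominators $25,50,100$. Below, $\{i,j,k\}=\{1,2,3\}$.

Let $t$ be a function on $X_0(25)$ with divisor $0-\infty$. The orders of $t(z),t(2z),t(4z)$ at $(A_1,A_2,A_3)$ are $(4,1,1)$, $(2,2,2)$ and $(1,1,4)$. Their orders at $(B_1,B_2,B_3)$ are the negatives of these. So $t(z)/t(2z)$, $t(4z)/t(2z)$ and their product give three rational pencils
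\[T_i\sim2A_i+B_j+B_k\sim2B_i+A_j+A_k.\]
They are distinct, because $X$ has no function of degree $3$. Put $\Delta_i=A_j+A_k+B_j+B_k$, so that $\Delta_i\sim T_j+T_k-T_i$.

We claim that $\ell(\Delta_i)=1$. The map $z\mapsto2z$ conjugates $\Gamma_0(100)$ to $\Gamma(2)\cap\Gamma_0(25)$. So $S_3$ acts on $X$, permuting the indices of the $A_i$ and of the $B_i$ in the same way. The quotient by the transposition $(jk)$ is isomorphic to $X_0(50)$, which has genus $2$, and so $b=4$. Both $T_i$ and $\Delta_i$ are pullbacks of divisors of degree $2$ on this quotient. If $\ell(\Delta_i)\geq2$, then both of these divisors are canonical by \eqref{eq:double}. This gives $2A_i\sim A_j+A_k$, which is impossible and proves the claim.

By \eqref{eq:trick}, $\ell(T_2+T_3)\geq4$ and $\ell(T_1+T_2+T_3)\geq8-\ell(\Delta_1)=7$. Hence $K=T_1+T_2+T_3$ and $K-2T_i\sim\Delta_i$. Moreover $H^0(K-T_1)=H^0(T_2)\otimes H^0(T_3)$ satisfies the Segre relation. By Lemma \ref{lem:seven}(2), $L=H-P$, where $H$ is a $g_6^2$ and $P$ is a rational cusp.

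By Lemma \ref{lem:seven}(1), the classes $H-T_i$ and $K-H-T_i$ are effective. Their sum is $\Delta_i$, and $\ell(\Delta_i)=1$. So $H\sim T_i+N_i$, where $N_i\leq\Delta_i$ consists of two distinct rational cusps. If $Q\in N_i$, then $|H-Q|$ has moving part $|T_i|$ and a base point. As the $T_i$ are distinct, $N_1,N_2,N_3$ are pairwise disjoint. Together they therefore contain all six rational cusps, including $P$. So $L=H-P$ has a base point, a contradiction.
\end{proof}

\section{Proof of \texorpdfstring{Theorem \ref{thm:main}}{the main theorem}}\label{sec:proof}

\begin{proof}
Theorem \ref{thm:known} gives $(3)\Rightarrow(2)$, and Theorem \ref{thm:belov} gives $(2)\Rightarrow(1)$.

Suppose that $X_0(N)$ has infinitely many quintic points and that $N\notin\mathcal S$. By Theorem \ref{thm:known}, $N\in\mathcal U$. By Proposition \ref{prop:data}(2) and Theorem \ref{thm:fun}, there is no function of degree $5$ on $X_0(N)$ over $\Q$. Theorem \ref{thm:belov} then provides a quintic point $D$ and a positive rank abelian subvariety $A\subseteq J_0(N)$ with $D+A\subseteq W_5^0(X_0(N))$. A nonconstant function over $\Q$ in $H^0(D)$ would have polar divisor exactly $D$, and hence degree $5$. So $\ell(D)=1$, which contradicts Theorem \ref{thm:av}. This proves $(1)\Rightarrow(3)$.
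\end{proof}

\end{document}
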